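# Maximum cut on interval graphs of interval count $k$: matching bounds with exponent $(k-1)/(2k-1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** MaxCut is NP-complete on interval graphs of interval count four, by a theorem of de Figueiredo, de Melo, Oliveira and Silva, and of interval count two, by a theorem of Barsukov and Roy. We give matching quantitative bounds for every fixed interval count $k\ge2$. We reduce 3-SAT with $m$ clauses to MaxCut on a graph of interval count at most $k$ with $O(m^{(2k-1)/(k-1)})$ vertices. We also solve MaxCut on all $n$-vertex graphs of interval count at most $k$ in time $2^{\tilde O(n^{(k-1)/(2k-1)})}$, without being given an interval model. Neither exponent can be improved unless 3-SAT can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$.

## 1 Introduction

The MaxCut problem asks for a partition of the vertices of a graph into two parts with as many edges between them as possible. Its complexity on interval graphs was listed as open by Johnson in 1985 [10], and Adhikary, Bose, Mukherjee and Roy proved it NP-complete [1]. Approximation schemes for this class were found recently [2, 7].

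The *interval count* of an interval graph is the least number of distinct lengths in a family of closed intervals representing it. De Figueiredo, de Melo, Oliveira and Silva [8] showed that MaxCut remains NP-complete for interval count four, and proposed classifying the problem by this parameter. Barsukov and Roy [4] lowered four to two. For interval count one, Kratochvíl, Masařík and Novotná [12] gave an algorithm running in time $2^{\tilde O(\sqrt n)}$.

NP-completeness does not distinguish between the interval counts $2,3,4,\dots$, but running time does. Let $\theta_k$ be the infimum of all $\gamma>0$ such that MaxCut on $n$-vertex graphs of interval count at most $k$ can be solved in time $2^{O(n^\gamma)}$. Let $\theta\le1$ be the corresponding infimum for 3-SAT, with size measured by the number of clauses. Theorems 1 and 5 below give, unconditionally and for every $k\ge 1$,
$$\theta\cdot\frac{k-1}{2k-1}\ \le\ \theta_k\ \le\ \frac{k-1}{2k-1}.$$
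So if $\theta=1$, then
$$\theta_1=0,\qquad\theta_2=\tfrac13,\qquad\theta_3=\tfrac25,\qquad\theta_4=\tfrac37,\qquad\dots$$
and every additional length makes the problem strictly harder. The earlier reductions give the lower bound $1/4$ for four lengths, and at most $1/8$ for two.

We do not assume the Exponential Time Hypothesis, whose refutation was announced in October 2026 (see the account in [2]). The statement $\theta=1$ is weaker, and a $2^{o(m)}$ algorithm for 3-SAT does not by itself contradict it.

After fixing notation, we give the reduction in Section 2 and the algorithm in Section 3. Section 4 compares the reduction with the earlier ones.

### 1.1 Preliminaries

The integer $k$ is fixed, and implicit constants may depend on it. We identify a vertex $v$ with its interval $[\ell(v),r(v)]$, and write $N[v]$ for its closed neighbourhood.

A *colouring* is a map $t\colon V\to\{-1,1\}$. We write $t(X)=\sum_{v\in X}t(v)$. The *energy* of $t$ is $\sum_{uv\in E}t(u)t(v)$. The cut defined by $t$ has $(|E|-\text{energy})/2$ edges, so maximum cuts are the colourings of minimum energy. In a *signed multigraph* every edge $uv$ has a sign $\eta\in\{-1,1\}$ and contributes $\eta\,t(u)t(v)$ to the energy.

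## 2 Our reduction

**Theorem 1.** *Let $k\ge2$. There is a polynomial-time reduction from 3-SAT to MaxCut that maps a formula with $m$ clauses to an interval graph with $O(m^{(2k-1)/(k-1)})$ vertices, together with a model that has at most $k$ lengths.*

We route the formula through a $k$-dimensional grid and use one length for each direction. As in [1, 8], heavy gadgets fix the colours of the light intervals that end in them.

### 2.1 Four-block gadget

Our gadget is a variant of the three-block gadget of [4]. For a positive integer $M$, the *gadget with centre $c$* consists of four blocks of intervals of length 8:

- $D_1$: $M$ copies of $[c-13,c-5]$;
- $D_2$: $2M$ copies of $[c-7,c+1]$;
- $D_3$: $2M$ copies of $[c-1,c+7]$;
- $D_4$: $M$ copies of $[c+5,c+13]$.

Two distinct blocks meet exactly when they are consecutive. The gadget is in *state* $\tau\in\{-1,1\}$ if its blocks have colours $\tau,-\tau,\tau,-\tau$. Its colours then sum to zero.

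**Lemma 2.** *Both states have energy $-3M^2-3M$. For every colouring of the gadget there is a state such that, if they differ on $d$ intervals, the energy of the colouring exceeds that of the state by at least $Md/2$.*

*Proof.* With $b_i=t(D_i)$, the energy is
$$\tfrac12(b_1+b_2)^2+\tfrac12(b_3+b_4)^2+b_2b_3-3M.$$
This gives the first claim. Let $x_i$ be twice the number of intervals of $D_i$ that disagree with state $\tau$. Put $x=x_2+x_3$ and $y=x_1+x_4$, and choose $\tau$ so that $x\le4M$. The excess energy is
$$M(x+y)+\tfrac12(x_1-x_2)^2+\tfrac12(x_3-x_4)^2-x_2x_3\ \ge\ M(x+y)-\tfrac12xy+\tfrac14y^2 .$$
Subtracting $M(x+y)/4=Md/2$ from the right side leaves an affine function of $x$. It is nonnegative at $x=0$. At $x=4M$ it equals $3M^2-\frac54My+\frac14y^2>0$. ∎

### 2.2 Reduction graph

**From a formula to a signed multigraph.** Replace each clause $x\lor y\lor z$ by the not-all-equal constraints $(x,y,w)$ and $(\bar w,z,o)$. Here $w$ is new for each clause, and $o$ is a new variable common to all clauses. This standard step preserves satisfiability.

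Create a vertex for each occurrence of a literal, and a triangle of sign $+1$ for each constraint. Join the occurrences of each variable by a path, with sign $-1$ between equal literals and $+1$ between opposite ones. The resulting signed multigraph $\Sigma$ has $6m$ vertices and maximum degree at most four. Each triangle and each path edge contributes at least $-1$. All these bounds are attained together exactly when the formula is satisfiable.

**From the multigraph to a grid.** Put $d=k-1$ and $R=\lceil(6m)^{1/d}\rceil$. The *directed grid* on $\{0,\dots,Q\}^k$ has an arc from $z$ to $z+e_i$ whenever both points belong to it. The next lemma is a form of cube wiring [5], proved with intermediate destinations in the manner of Valiant [13].

**Lemma 3.** *In polynomial time one can construct $Q=O(R)$ and a signed multigraph $\Sigma'$ with the following properties.*

1. *Its vertices are arcs of the directed grid on $\{0,\dots,Q\}^k$.*
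2. *Each of its edges, called a* coupling, *joins an arc entering a grid point to an arc leaving that point. There are at most $5k^2$ couplings at each point.*
3. *The minimum energies of $\Sigma$ and $\Sigma'$ differ by a known constant.*

*Proof.* Let $H=10dR+1$ and $Q=H+1$. Give the vertices $u$ of $\Sigma$ distinct points $p(u)\in\{1,\dots,R\}^d$, and put $p'(u)=p(u)+(2R,\dots,2R)$. Call these points *terminals*. The *column* of a terminal $p$ is the directed path from $(p,0)$ to $(p,Q)$.

Create a *demand* $(u,u)$ for each vertex and a demand $(u,v)$ for each edge $uv$, oriented arbitrarily. The terminals of a demand $(u,v)$ are $p(u)$ and $p'(v)$. Each terminal belongs to at most five demands.

To route $(u,v)$, choose a level $\lambda\in\{1,\dots,H\}$ and a point $w\in\{R+1,\dots,2R\}^d$. Starting at $(p(u),\lambda)$, raise coordinates $1,\dots,d$ in turn to reach $(w,\lambda)$. Then raise coordinates $d,\dots,1$ in turn to reach $(p'(v),\lambda)$.

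A line in direction $j$ used by this route is determined by $(\lambda,w_1,\dots,w_{j-1})$ and by coordinates $j+1,\dots,d$ of one of its terminals. At most $10R^j$ other demands have a terminal that agrees with one of these two in those coordinates. Each of them, once routed, excludes a fraction $1/(HR^{j-1})$ of the choices of $(\lambda,w)$. The total excluded fraction is at most $10dR/H<1$. Hence the routes can be chosen greedily to be arc-disjoint.

The vertices of $\Sigma'$ are the arcs of the columns and routes. To *tie* two arcs is to join them by five couplings of sign $-1$. Tie consecutive arcs of every column and route. Tie the first arc of each route to the column arc entering its starting point. Join the last arc of each route to the column arc leaving its final point: by a tie for a demand $(u,u)$, and by one coupling of the sign of $uv$ for an edge $uv$. Properties 1 and 2 hold.

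For each $u$, consider its two columns and the routes starting at $p(u)$. Their arcs form a set that is connected by ties and is incident with at most four other couplings. If this set is not monochromatic, making it so saves at least 10 on ties and costs at most 8 elsewhere. Thus all these sets are monochromatic in an optimum, which proves Property 3. ∎

**From the grid to intervals.** Put
$$\Lambda=2Q+2,\qquad \pi(z)=30\sum_{i=1}^k z_i\Lambda^{i-1},\qquad L_i=15\Lambda^{i-1}-7.$$
For each arc $e$ of $\Sigma'$, going from $z$ to $z+e_i$, place a gadget with centre $c_e=\pi(z)+15\Lambda^{i-1}$. The tail and head of $e$ are mapped by $\pi$ to $c_e-7-L_i$ and $c_e+7+L_i$. The parameter $M$ is chosen below.

Divide all these positions by 15 and write them in base $\Lambda$. Every digit is at most $\Lambda-2$. Images of grid points have no odd digit, and centres have exactly one. So all the positions are distinct, and no two centres differ by 15. Consequently the gadgets are disjoint, and each lies at distance at least 2 from every point $\pi(z)$.

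Let $\delta=1/(30k^2)$, and number the couplings at each grid point $z$. Suppose the $q$-th has sign $\eta$ and joins an entering arc $e$ in direction $i$ to a leaving arc $f$ in direction $j$. With $y=\pi(z)$, add the four *wires*
$$u^\pm=[y-L_i,\ y]\pm2q\delta,\qquad w^\pm=[y,\ y+L_j]\pm2q\delta-\eta\delta .$$
All the shifts are smaller than $1/2$ in absolute value. Call $\{u^-,u^+\}$ and $\{w^-,w^+\}$ *pairs*.

Let $\Delta$ be the largest number of wires met by an interval of the model. It does not depend on $M$, and we set $M=5\Delta$. Let $G$ be the resulting graph.

### 2.3 Proof of Theorem 1: Maximum cut of the reduction graph

**Lemma 4.** *The minimum energies of $G$ and $\Sigma'$ differ by a known constant.*

*Proof.* Take an optimal colouring of $G$. Recolouring $d'$ intervals of a gadget changes the energy of their edges to wires by at most $2\Delta d'$. Since $M/2>2\Delta$, Lemma 2 shows that the gadget of every arc $e$ is in some state $t(e)$.

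Consider the wires of a coupling of $e$ and $f$.

- In the gadget of $e$, the wire $u^-$ meets exactly $D_3,D_4$, and $u^+$ meets exactly $D_4$.
- In the gadget of $f$, the wire $w^-$ meets exactly $D_1$, and $w^+$ meets exactly $D_1,D_2$.
- Each wire covers or misses every other gadget.

So the gadget neighbours of $u^\pm$ have colour sum $\mp Mt(e)$, and those of $w^\pm$ have colour sum $\mp Mt(f)$. As $M>\Delta$, optimality forces $u^\pm$ to have colour $\pm t(e)$ and $w^\pm$ to have colour $\pm t(f)$.

Thus every choice of states determines one colouring, and the optimum is among these. In such a colouring, the energy inside gadgets, between gadgets and wires, and inside pairs is a known constant. It remains to compute the energy between pairs.

For intervals $v,v'$, the indicator of adjacency is
$$1-\mathbf 1[r(v)<\ell(v')]-\mathbf 1[r(v')<\ell(v)].$$
The colours of a pair sum to zero. Hence two pairs contribute zero unless the segment between the right endpoints of one overlaps the segment between the left endpoints of the other, with neither segment strictly containing the other.

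The outer segments lie within less than $1/2$ of the points $c_e+7\equiv7$ and $c_f-7\equiv8\pmod{15}$. Those of the first kind join left endpoints and those of the second kind join right endpoints, so they cause no such overlap. At a point $\pi(z)$, segments belonging to different couplings are strictly nested. So only the two pairs of one coupling interact.

If $\eta=-1$, the only edge between these pairs is $u^+w^-$. If $\eta=1$, the edges are $u^-w^-$, $u^+w^-$ and $u^+w^+$. In both cases they contribute $\eta\,t(e)t(f)$. ∎

### 2.4 Proof of Theorem 1: Bounding the interval count and the size

Gadget intervals have length $8=L_1$, so the only lengths are $L_1,\dots,L_k$.

Every wire has an endpoint within $1/2$ of a multiple of 30, and at most $20k^2$ wires belong to each multiple. Therefore $\Delta=O(L_k)=O(R^{k-1})$. There are $O(R^k)$ wires and $O(R^k)$ gadgets, each gadget having $6M$ intervals. So $G$ has $O(R^{2k-1})=O(m^{(2k-1)/(k-1)})$ vertices. Together with Lemmas 3 and 4, this proves Theorem 1. ∎

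## 3 Our algorithm

**Theorem 5.** *Let $k\ge1$. Given an $n$-vertex graph $G$ of interval count at most $k$, one can compute a maximum cut in time*
$$2^{O\left(n^{(k-1)/(2k-1)}\log^{2k+5}n\right)} .$$
*No interval model is required as input.*

Throughout this section, put
$$R=\lceil n^{1/(2k-1)}\rceil,\qquad K=R^{k-1},\qquad \kappa=26k,\qquad C=4\kappa,\qquad K'=(C+1)K .$$
Note that $n/K\le R^k$. Let $s$ be the lexicographically first colouring of minimum energy. Colours refer to $s$ unless stated otherwise.

A *word* has $O(\log n)$ bits. We *name* an object with $w$ words if a fixed polynomial-time procedure outputs it from $G$ and a suitable string of $w$ words. To *describe* a vertex set is to name it together with the restriction of $s$ to it. We will find balanced separators that can be described with $\tilde O(K)$ words. The algorithm tries all such descriptions.

### 3.1 Naming the cliques

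For the analysis, fix a model with lengths among $0<L_1<\dots<L_k$ and with all endpoints distinct. It exists: extend all intervals of a model by the same small amount, and then shift each slightly.

The endpoints form alternating runs of left and right endpoints. Each maximal clique corresponds to a left run followed by a right run. Number these cliques from left to right. Partition the line into intervals called *zones*, so that zone $p$ contains the two runs of clique $p$. Choose a point $x_p$ between these runs.

Let $a(v)$ and $b(v)$ be the zones of $\ell(v)$ and $r(v)$. Then $v$ belongs exactly to cliques $a(v),\dots,b(v)$.

**Lemma 6.** *The model can be chosen so that, for every $p$, the set of the first $p$ cliques can be named with $O(1)$ words.*

*Proof.* We use forced nestings in a PQ-tree, an idea also used in [11]. Compute the PQ-tree of $G$ [6]. Its leaves are the maximal cliques, and its inner nodes have at least two children. Permuting children of P-nodes and reversing children of Q-nodes gives exactly the orders in which the cliques containing each vertex are consecutive. The cliques containing a vertex are those below one node, or below consecutive children of a Q-node.

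For a node $\nu$, let $V_\nu$ be the set of vertices that lie only in cliques below $\nu$. Let $\lambda(\nu)$ be the largest length in $V_\nu$, or 0 if this set is empty.

Suppose a P-node has children $\nu_1,\dots,\nu_d$ in the order of the model. The sets $V_{\nu_j}$ are nonempty and have disjoint convex hulls. Every interval outside $V_{\nu_2}\cup\dots\cup V_{\nu_{d-1}}$ covers or misses the convex hull of this union. We may therefore permute these middle families by translations inside that hull. Do so at every P-node, putting its middle children in their computed relative order.

Next let $\nu'$ be a grandchild of $\nu$. Some vertex $u\in V_\nu\setminus V_{\nu'}$ lies in every clique below $\nu'$. Otherwise the cliques below $\nu'$ could be moved to either end of those below $\nu$. One of these moves would make the cliques below the parent of $\nu'$ nonconsecutive, which is impossible.

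Now suppose that $\nu''$ is a descendant of $\nu'$, and that $\nu'$ has cliques on both sides of those below $\nu''$. Then $u$ strictly contains every interval of $V_{\nu''}$, so $\lambda(\nu'')<\lambda(\nu)$.

It follows that the path from the root to clique $p$ splits into at most $k+1$ groups of the following form: at most two steps, then a maximal stretch that always takes the first child or always takes the last child, then at most one step. Here first and last refer to the model.

The cliques preceding $p$ are those below the left siblings along this path. A stretch contributes either nothing or the difference of the leaf sets of two nodes. A single step contributes $O(1)$ blocks of the computed leaf order, by our choice at the P-nodes. So the required set is a union of $O(k)$ such blocks. ∎

A *box* is a set $\{v: p\le a(v)\le q,\ p'\le b(v)\le q'\}$. By Lemma 6 it can be named with $O(1)$ words. Its *splitters* are the vertices $w$ with $p\le b(w)<q$ or $p'<a(w)\le q'$. Every other vertex belongs to $N[v]$ either for all $v$ in the box or for none.

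### 3.2 Consequences of optimality

Put $h(v)=s(N[v])$, and define the *slack* of $v$ as $\sigma(v)=1-s(v)h(v)$. Reversing the colours on a set $Z$ changes the energy by twice the left side of
$$\sum_{v\in Z}\sigma(v)+2\sum_{uv\in E(G[Z])}s(u)s(v)\ \ge\ 0. \tag{1}$$
So (1) holds for every $Z$, and in particular $\sigma(v)\ge0$. Also,
$$h(v)=A(b(v))-B(a(v)),\qquad\text{where } A(p)=\sum_{a(w)\le p}s(w),\quad B(p)=\sum_{b(w)<p}s(w).$$

Given an estimate $\hat h(v)$ with error at most $e$, call $v$ *decided* if $|\hat h(v)|>e+1$. Colouring vertices from such estimates is familiar from approximation schemes for dense graphs [3].

**Lemma 7.**

1. *A decided vertex has colour $-\operatorname{sign}\hat h(v)$. An undecided vertex has slack at most $2e+2$.*
2. *Suppose $h$ is known on $X$, and the vertices of $X$ with $|h|\le1$ form a clique. Then three more words determine $s$ on $X$.*
3. *Let $X_1\cup X_2$ be a clique, where $X_1$ has $\alpha$ vertices, all of colour $\tau$, and $X_2$ has $\alpha$ vertices, all of colour $-\tau$. Let $Y$ be a further set of $\beta\le\alpha$ vertices of colour $-\tau$, adjacent to all of $X_1$ and to none of $X_2$. If slacks are at most $\sigma_1$ on $X_1\cup X_2$ and at most $\sigma_2$ on $Y$, then $\alpha\beta\le2\alpha\sigma_1+\beta\sigma_2$.*

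*Proof.* Part 1 follows from $s(v)h(v)\le1$.

For Part 2, vertices with $|h|\ge2$ are decided. Exchanging the colours of two adjacent, oppositely coloured vertices with equal $h$ preserves the energy. By the choice of $s$, the colours are therefore sorted by vertex number for each value $h\in\{-1,0,1\}$. Record the number of negative vertices for each value.

For Part 3, inequality (1) applied to $X_1\cup X_2\cup Y$ gives
$$0\le2\alpha\sigma_1+\beta\sigma_2-2\alpha+\beta(\beta-1)-2\alpha\beta.$$
Now use $\beta\le\alpha$. ∎

### 3.3 Shielded cliques

For $1\le i\le k$ and $j\in\mathbb Z$, let
$$\Omega_{ij}=[(j-1)L_i,(j+2)L_i]+\{0,\pm L_1,\dots,\pm L_k\}.$$
Let $n_{ij}$ be the number of endpoints in $\Omega_{ij}$, and put $T_{ij}=\max\{K,\lceil n_{ij}/K\rceil\}$. Every endpoint lies in $O(1)$ of these sets, so $\sum_{i,j}n_{ij}=O(n)$.

Call clique $c$ *shielded* if there are $i,j$ such that:

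- $x_c\in[jL_i,(j+1)L_i)$ and $n_{ij}>K^2$; and
- for each colour, the clique has at least $2K'$ intervals of that colour with length at least $L_i$ and slack at most $6T_{ij}$.

**Lemma 8.** *A maximal clique that is not shielded can be described with $O(K)$ words.*

*Proof.* Let $c$ be the clique. Let $X^i$ be the box of those members $v$ for which $x_{a(v)}$ and $x_{b(v)}$ lie within $L_i$ of $x_c$, and put $X^0=\emptyset$. Then $X^k$ is the whole clique, and intervals in $X^i\setminus X^{i-1}$ have length at least $L_i$. Fix $i$, choose $j$ with $x_c\in[jL_i,(j+1)L_i)$, and write $T=T_{ij}$.

For each of the $2k+1$ intervals forming $\Omega_{ij}$, take the first and last zones it meets, and the zone of every $T$-th endpoint in it. Name these zones and record $A$ and $B$ there, using $O(K)$ words. At any other zone meeting $\Omega_{ij}$, the preceding recorded value of $A$ and the following recorded value of $B$ have error at most $T$.

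This estimates $h$ within $2T$ on $X^i$ and on all vertices with an endpoint within $L_i$ of $x_c$. By Lemma 7(1), the undecided ones have slack at most $6T$.

Suppose $n_{ij}>K^2$. Since $c$ is not shielded, some colour occurs fewer than $2K'$ times among the undecided vertices of $X^i\setminus X^{i-1}$. Listing those vertices describes this set.

Suppose instead that $n_{ij}\le K^2$, so $T=K$. Let $U$ be the undecided part of $X^i$. Call a subset of $U$ *mixed* if it has at least $19K$ vertices of each colour. A named subset that is not mixed can be described with $O(K)$ words, so assume that $U$ is mixed.

Let $p'$ be least and $q'$ greatest such that $\{v\in U:b(v)\le p'\}$ and $\{v\in U:b(v)\ge q'\}$ are mixed. Define $p,q$ in the same way from $a(v)$. The four subsets of $U$ given by $a(v)<p$, $a(v)>q$, $b(v)<p'$ and $b(v)>q'$ are not mixed, and we describe them. The rest of $U$ lies in the box given by $p,q,p',q'$, which we may assume is nonempty.

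A splitter $w$ with $p'<a(w)\le q'$ lies outside clique $c$. It is adjacent to all of $\{v\in U:b(v)\ge q'\}$ and to none of $\{v\in U:b(v)\le p'\}$. If $19K$ undecided splitters of this kind had the same colour, Lemma 7(3) would give $19K\le18K$. The same argument applies to splitters on the left.

All splitters have an endpoint within $L_i$ of $x_c$. So listing the $O(K)$ undecided ones gives the colours of all splitters. One more word gives $h$ exactly on the box. The box is a clique, and Lemma 7(2) finishes the description. ∎

### 3.4 Subdividing a shielded stretch

Fix indices $c^-\le c^+$ such that every clique strictly between them is shielded. We allow an empty clique at either end of the order. Put
$$V'=\{v:c^-<a(v),\ b(v)<c^+\}.$$
All neighbours of $V'$ lie in $V'$ or in cliques $c^-,c^+$.

**Lemma 9.** *The line can be cut at $O(R^k)$ multiples of $L_1$ into cells $[y,y')$, with the following property. Each cell contains fewer than $K$ intervals of $V'$, and each of these has slack greater than $CK$.*

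*Proof.* Let $g(v)$ be the first multiple of $L_1$ greater than $\ell(v)$, so $g(v)\le r(v)$. Sort $V'$ by left endpoint and cut at $g(v)$ for every $K$-th interval. This makes at most $n/K$ cuts. Since $g$ is monotone in this order, no cell contains $K$ intervals of $V'$.

Call $v\in V'$ *exceptional* if it lies inside a cell and $\sigma(v)\le CK$. The exceptional vertices induce a graph of maximum degree less than $K$. We show that there are $O(n/K)$ of them. Cutting at $g(v)$ for each then proves the lemma.

Let $v$ be exceptional, of colour $-\tau$. Clique $a(v)$ is shielded, with some witnesses $i,j$. Among its $2K'$ witnessing intervals of colour $\tau$, at least $K'$ contain the same point $y\in\{jL_i,(j+1)L_i\}$. Group the exceptional vertices by $(i,j,\tau,y)$.

In a group $Y$, choose $v$ with $x_{a(v)}$ farthest from $y$. Its $K'$ intervals contain $x_{a(v')}$ for every $v'\in Y$, and hence are adjacent to all of $Y$. Apply (1) to these intervals together with $Y$:
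$$0\le6T_{ij}K'+CK|Y|+K'^2+K|Y|-2K'|Y|=K'\,(6T_{ij}+K'-|Y|).$$
Since $n_{ij}>K^2$, we get $|Y|=O(n_{ij}/K)$. Summing over the groups gives $O(n/K)$. ∎

For a vertex set $X$, let $\mu(X,y)$ be the minimum, over the two colours, of the number of vertices of $X$ with that colour and slack at most $y$.

**Lemma 10.** *There is a set $P$ of $O(R^k\log^2n)$ points, containing the cell boundaries and having $O(\log^2n)$ points in any interval of length $L_1$, with the following property.*

*Let $J$ be an open interval disjoint from $P$. Let $X\subseteq V'$ have all its right endpoints in $J$, and let $Y\subseteq V'$ have all its left endpoints in $J$. Then, for all integers $\alpha,\beta\ge1$,*
$$\mu(X,2\kappa\beta)<\alpha\qquad\text{or}\qquad\mu(Y,2\kappa\alpha)<\beta. \tag{2}$$

*Proof.* Fix a cell and powers of two $\alpha,\beta\le n$. For a subinterval $J$ of the cell, let $X_J$ and $Y_J$ consist of all members of $V'$ with right and left endpoint in $J$, respectively. Call $J$ *rich* if $\mu(X_J,C\beta)\ge\alpha$ and $\mu(Y_J,C\alpha)\ge\beta$.

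Put $q=3C+1$. We claim that the cell has no $3q+2$ disjoint rich subintervals. Suppose it does. By left-right symmetry, assume $\beta\le\alpha$.

At most $\beta$ members of $V'$ with slack at most $C\beta$ lie inside the cell. Indeed, by Lemma 9 there are none if $\beta\le K$, and fewer than $K$ otherwise. We can therefore choose two sets of $q\alpha$ intervals with slack at most $C\beta$, none lying inside the cell:

- $X_2$, of colour $-1$, ending in the first $q+1$ rich subintervals;
- $X_1$, of colour $1$, ending in the last $q+1$ rich subintervals.

All these intervals contain the left boundary of the cell, so they form a clique. Choose also $q\beta$ intervals of colour $-1$ and slack at most $C\alpha$ that start in the middle $q$ rich subintervals. They meet all of $X_1$ and none of $X_2$. Lemma 7(3) gives $q^2\alpha\beta\le3Cq\alpha\beta$, a contradiction.

Scan the cell from the left. Whenever the portion since the last stop becomes rich, stop and add the current endpoint to $P$. There are $O(1)$ stops, and no open interval of the cell avoiding them is rich. Do this for every cell and all $O(\log^2n)$ pairs of powers of two, and add the cell boundaries.

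An interval of length $L_1$ meets at most two cells, so the size bounds hold. Finally, if (2) failed, rounding $\alpha$ and $\beta$ down to powers of two would make $J$ rich, because $C=4\kappa$. ∎

### 3.5 Describing the intervals that end in a given place

Let $\rho=2\lceil\log_2(n+1)\rceil+2$ and
$$P^*=P+\Big\{\sum_{i=1}^k z_iL_i: z\in\mathbb Z^k,\ \|z\|_\infty\le\rho\Big\}.$$
This set has $O(R^k\log^{k+2}n)$ points, and $O(\log^{k+2}n)$ in any interval of length $L_1$.

**Lemma 11.** *Suppose cliques $c^-$ and $c^+$ have been described. For every interval $J$ of the line, one can describe a subset of $V'$ containing all members with an endpoint in $J$, using $O\big((1+|J\cap P^*|)\log^{k+1}n\big)$ further words.*

*Proof.* A single point is an endpoint of at most one vertex. So it suffices to treat an open interval $J$ disjoint from $P^*$. For $\|z\|_\infty\le\rho$, the translate $J_z=J+\sum z_iL_i$ is disjoint from $P$.

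*Bundles.* Divide the zones meeting $J_z$ into at most three *ranges*: the first zone, the last zone, and the *inner* range between them. Inner zones are contained in $J_z$. A *bundle at $z$* is a set
$$\{v\in V':a(v)\in I,\ b(v)\in I'\},$$
where $I$ is a range of $J_z$ and $I'$ is a range of some $J_{z+e_i}$.

There are at most $9k$ bundles at $z$, each named with $O(1)$ words. They cover the members of $V'$ that start in $J_z$. It is therefore enough to describe the bundles at $0,-e_1,\dots,-e_k$.

Let $Y$ be a bundle as above. Its *neighbours* are the following bundles:

- if $I'$ is inner, the at most $3k$ bundles at $z+e_i$ with first range $I'$;
- if $I$ is inner, the at most $3k$ bundles at $z-e_1,\dots,z-e_k$ with second range $I$.

A range that is a single zone gives no splitters. So the neighbours contain every splitter in $V'$ of the box defining $Y$. Hence their colours, the known cliques $c^\pm$ and one additional word determine $h$ on $Y$.

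For each neighbour $Z$, one of $Y,Z$ has all its right endpoints in a translate of $J$, and the other has all its left endpoints in the same translate. Thus (2) applies to them.

*Updates.* We maintain a tentative colouring of each bundle separately. Suppose each neighbour of $Y$ has at most $e$ wrong colours. Then we can estimate $h$ on $Y$ within $12ke$. An *update of $Y$ with parameter $e$* uses $O(1)$ words and works as follows.

If $e\ge1$, colour the decided vertices by Lemma 7(1), and give all the others their majority colour under $s$. Since $24ke+2\le\kappa e$, this makes at most $\mu(Y,\kappa e)$ errors.

If $e=0$, use Lemma 7(2), making no errors. Its hypothesis is clear when $I$ is a single zone. Otherwise all members of $Y$ start in one cell. Those with $|h|\le1$ have slack at most 2, so by Lemma 9 they do not lie inside the cell. They all contain its right boundary and form a clique.

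*Halving the error.* Suppose all bundles with $\|z\|_\infty\le u$ have at most $D\ge1$ errors. First update those with $\|z\|_\infty\le u-1$, with parameter $D$. Then update each bundle $Y$ with $\|z\|_\infty\le u-2$, taking as parameter the largest number $e$ of errors in its neighbours after the first update.

If $e=0$, then $Y$ is now correct. Otherwise some neighbour $Z$ satisfies $\mu(Z,\kappa D)\ge e$. Put $\alpha=\lfloor D/2\rfloor+1$. Then $\mu(Z,2\kappa\alpha)\ge e$, so (2) gives $\mu(Y,2\kappa e)<\alpha$. In both cases $Y$ has at most $\lfloor D/2\rfloor$ errors.

Start with arbitrary colourings, $u=\rho-1$ and $D=n$. After $\lceil\log_2(n+1)\rceil$ rounds, all bundles with $\|z\|_\infty\le1$ are correct. Each round uses $O(\rho^k)$ words. ∎

### 3.6 Proof of Theorem 5: Balanced separators

Put $\varepsilon=2^{-k-1}$.

**Lemma 12.** *Let $W\subseteq V$ with $\varepsilon|W|>3^{k-1}K$. Given $W$, a string of $O(K\log^{2k+3}n)$ words suffices to name:*

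1. *a partition $W=Z\cup W_1\cup\dots\cup W_6$ with $|W_i|\le(1-\varepsilon)|W|$, and the restriction of $s$ to $Z$;*
2. *a family of $O(K)$ sets $F$ such that, for every colouring $t$, the energy of the edges between different parts $W_i$ is determined by the sums $t(W_i\cap F)$.*

*Proof.* Let $c$ be a median of the values $a(v)$ for $v\in W$. Let $c^-\le c\le c^+$ be the nearest unshielded cliques, using the empty end cliques if necessary. Describe them by Lemma 8. Put
$$W_1=\{v\in W:b(v)<c^-\},\qquad W_2=\{v\in W:a(v)>c^+\}.$$
Each has at most $|W|/2$ vertices. They have no edges to each other or to $V'$.

We split the rest using the smallest-ball argument for separators (see [9]), applied to translates. Let
$$\Gamma_j=\Big\{\sum_{i=2}^kz_iL_i:z_i\in\mathbb Z,\ |z_i|\le j\Big\}.$$
Choose a shortest closed interval $J$ such that $J+\Gamma_R$ contains at least $\varepsilon|W|$ left endpoints of $W$. Since $|\Gamma_R|\le3^{k-1}K$, the interval has positive length. Put $S_j=J+\Gamma_j$.

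The set $S_{2R}$ is covered by $2^k$ sets $J'+\Gamma_R$, each with $J'$ half as long as $J$. By minimality, it contains fewer than $2^k\varepsilon|W|=|W|/2$ left endpoints of $W$.

Choose $R\le j<2R$ such that $S_{j+1}\setminus S_j$ contains at most $|P^*|/R$ points of $P^*$. Write $S=S_j$. Both $S$ and $S_{j+1}\setminus S$ are unions of $O(K)$ intervals.

Consider a member of $V'$ with exactly one endpoint in $S$. If its length is $L_i$ with $i\ge2$, its other endpoint is in $S_{j+1}\setminus S$. If its length is $L_1$, its left endpoint is within $L_1$ of a boundary point of $S$. So each such member has an endpoint in a fixed union of $O(K)$ intervals that contains $O(K\log^{k+2}n)$ points of $P^*$.

Lemma 11 describes a subset of $V'$ containing all these members with $O(K\log^{2k+3}n)$ words. Let $Z$ consist of the vertices of $W$ in this subset or in cliques $c^\pm$. Every vertex of $W'=(W\cap V')\setminus Z$ has both endpoints in $S$ or both outside $S$.

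Divide the zones into $O(K)$ *segments*. Each zone containing a boundary point of $S$ is a segment by itself. The maximal ranges of other zones are the *pure* segments, and each lies inside or outside $S$. Name the segments and their types.

Let $W_3$ consist of the vertices of $W'$ with an endpoint in a pure segment inside $S$. Define $W_4$ likewise for pure segments outside $S$. Split the rest of $W'$ evenly into $W_5,W_6$ by vertex number. The bounds on the left endpoints in $S$ give the required sizes.

Let $u,v$ lie in different parts among $W_3,\dots,W_6$. If $b(u)$ and $a(v)$ belong to the same segment, that segment is not pure, and so $b(u)=a(v)$. Hence their segments always determine whether $b(u)<a(v)$. The indicator of adjacency is
$$1-\mathbf1[b(u)<a(v)]-\mathbf1[b(v)<a(u)].$$
Property 2 therefore holds for the sets $\{v:a(v)\in I\}$ and $\{v:b(v)\in I\}$, where $I$ ranges over the segments. ∎

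### 3.7 Proof of Theorem 5: The recursion

A call receives a set $W$, integer weights $f$ on $W$, and a list of equations prescribing sums $t(F)$ for sets $F\subseteq W$. Its objective is
$$\sum_{uv\in E(G[W])}t(u)t(v)+\sum_{v\in W}f(v)t(v).$$
It returns a colouring satisfying the equations, or fails.

If $\varepsilon|W|\le3^{k-1}K$, try all colourings. Otherwise try all strings of the length allowed in Lemma 12, discarding those that do not yield a partition and a family of the stated sizes. For each remaining string, do the following.

1. Give $Z$ the decoded colouring. Add to each remaining weight $f(v)$ the colours of the neighbours of $v$ in $Z$.
2. Try all values of the sums $t(W_i\cap F)$, where $F$ ranges over the sets in the old equations and in the new family.
3. Recurse on each $W_i$ with these equations, and combine the answers.

Return the best combined colouring that satisfies the original equations.

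We claim that if $s|_W$ satisfies the equations, the call returns a colouring whose objective is at most that of $s|_W$. Consider the correct string and the sums given by $s$. By induction, each recursive answer is at least as good as $s|_{W_i}$. The combined colouring satisfies the old equations. By Lemma 12(2), it has the same energy between parts as $s$. This proves the claim. The call with $W=V$, zero weights and no equations therefore returns a maximum cut.

The recursion has depth $O(\log n)$, so a call has $O(K\log n)$ equations. Each call tries $2^{O(K\log^{2k+4}n)}$ possibilities and makes six recursive calls for each. The total time is $2^{O(K\log^{2k+5}n)}$, as claimed. ∎

## 4 The size of the earlier constructions

The reductions of [1, 4, 8] start from a cubic graph, say with $m$ vertices. Sections 2.2–2.4 apply to such a graph directly, with all signs equal to $+1$, so the sizes can be compared.

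| Construction | Interval count | Vertices |
|---|---|---|
| Adhikary et al. [1] | unbounded | $\Theta(m^4)$ |
| de Figueiredo et al. [8] | $4$ | $\Theta(m^4)$ |
| Barsukov and Roy [4] | $2$ | $\Omega(m^8)$ |
| Theorem 1, $k=2$ | at most $2$ | $O(m^3)$ |
| Theorem 1, $k=4$ | at most $4$ | $O(m^{7/3})$ |

By Theorem 5, a polynomial-time reduction from 3-SAT to interval count at most $k$ with $O(m^{(2k-1)/(k-1)-\varepsilon})$ vertices, for some $\varepsilon>0$, would imply $\theta<1$. In this sense the exponent in Theorem 1 is the best possible for every $k\ge2$. We have not determined the correct power of $\log n$ in Theorem 5.
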